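\documentclass[10pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\unv}{\operatorname{unvd}}

\title{A short proof of a finite bound for oriented trees in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sumner conjectured that an oriented tree on $n\ge2$ vertices can be found in any tournament on $2n-2$ vertices. Ai and Lian recently proved that $\lceil(18n-23)/7\rceil$ vertices suffice for every $n\ge2$, by balancing a few-leaf estimate of Dross and Havet against a new many-leaf estimate. We give a short, self-contained proof of their theorem which uses neither estimate. The tree is rooted at a centroid and embedded greedily along a median order, one branch at a time. The argument gives the stronger bound $\lfloor5(n-1)/2\rfloor$, and so also lowers the coefficient from $18/7$ to $5/2$.
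\end{abstract}

\section{Introduction}

Tournaments and oriented trees are the digraphs obtained by orienting complete graphs and trees. An oriented tree $A$ is \emph{$m$-unavoidable} if it is a subdigraph of all tournaments of order $m$, and we write $\unv(A)$ for the smallest $m$ with this property. According to Sumner's conjecture, $\unv(A)\le2n-2$ whenever $A$ has $n\ge2$ vertices. Out-stars show that no smaller bound is possible. The conjecture holds for large $n$ by a theorem of K\"uhn, Mycroft and Osthus~\cite{KMO}. This note concerns bounds that hold for all $n$.

H\"aggkvist and Thomason~\cite{HaggkvistThomason} showed that $\unv(A)$ is at most linear in $n$. The constant was lowered by Havet~\cite{Havet}, by Havet and Thomass\'e~\cite{HavetThomasse}, who brought median orders to the problem, and by El Sahili~\cite{ElSahili}, who reached $3n-3$. Dross and Havet~\cite{DrossHavet} obtained $\lceil21n/8-47/16\rceil$ from two estimates, one for trees with few leaves and one for trees with many leaves. Ai and Lian~\cite{AiLian} sharpened the second estimate, through an analysis of a three-phase embedding of the heart and the leaf clusters of the tree, and deduced the bound $\lceil(18n-23)/7\rceil$.

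We prove the theorem of Ai and Lian in the following stronger form.

\begin{theorem}\label{thm:main}
If $A$ is an oriented tree on $n\ge2$ vertices, then
\[
 \unv(A)\le\left\lfloor\frac{5(n-1)}2\right\rfloor\le\left\lceil\frac{18n-23}7\right\rceil .
\]
\end{theorem}

The second inequality holds because $5(n-1)/2-(18n-23)/7=(11-n)/14<1$, and it is strict for all $n\ge12$. For small orders the two bounds are as follows.
\[
\begin{array}{c|rrrrrrrrrrr}
 n&2&3&4&5&6&7&8&9&10&11&12\\ \hline
 \text{Ai--Lian}&2&5&7&10&13&15&18&20&23&25&28\\
 \text{Theorem~\ref{thm:main}}&2&5&7&10&12&15&17&20&22&25&27
\end{array}
\]

Our embedding step comes from earlier work. Greedy embedding along a median order, controlled by the number of used vertices in final intervals, is due to Havet and Thomass\'e~\cite{HavetThomasse}. To deal with arcs directed towards the root, one reserves a set of out-neighbours of an embedded vertex and finds a whole in-arborescence inside it. This device, together with directional duality, underlies El Sahili's bound~\cite{ElSahili} and the equivalent arborescences of Dross and Havet~\cite{DrossHavet}. Some reserved vertices remain unused, and Ai and Lian observed that in-arborescences with a common father, taken in a suitable order, can share them~\cite[Section~5]{AiLian}.

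The new point is to root the tree at a centroid and to release the unused vertices after each branch. The branch with most arcs directed towards the root is embedded first. It contains at most half of the tree, so it can borrow the space intended for the other branches. Each later branch has at most half of the arcs directed towards the root, which halves the loss in El Sahili's bound. Leaves play no part in the argument.

Section~\ref{sec:prelim} sets up the greedy step, Section~\ref{sec:forests} applies it to rooted forests, and Section~\ref{sec:global} proves Theorem~\ref{thm:main}. No earlier result is assumed.

\section{Preliminaries}\label{sec:prelim}

A \emph{rooted forest} is an oriented forest with one distinguished vertex, the root, in each component. An arc is \emph{downward} if it is directed towards the root of its component. For a rooted forest $B$, let $e(B)$ be its number of arcs and $d(B)$ its number of downward arcs. A rooted tree is an \emph{in-arborescence} if all its arcs are downward, and an \emph{out-arborescence} if none is. A \emph{source} is a vertex of indegree $0$. Reversing all arcs of an oriented tree does not change $\unv$; we refer to this as \emph{directional duality}.

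A \emph{median order} of a tournament $T$ is an ordering of its vertices with as many forward arcs as possible. Given such an order, we identify the vertices with $1,\ldots,m$ and write $(a,b]=\{a+1,\ldots,b\}$. For all $a\le b$,
\begin{equation}\label{eq:median}
 a\text{ has at least }(b-a)/2\text{ out-neighbours in }(a,b],
\end{equation}
since otherwise moving $a$ to just after $b$ would increase the number of forward arcs.

Let $F\subseteq V(T)$, to be thought of as the set of vertices already taken. The \emph{room} of a vertex $a$ is
\[
 \rho_F(a)=m-a-2\,|F\cap(a,m]|.
\]
Adding one vertex to $F$ decreases each room by at most $2$. The following lemma, a form of the greedy step of~\cite{HavetThomasse}, says that the first free out-neighbours of a vertex inherit its room.

\begin{lemma}\label{lem:greedy}
Let $q\ge1$ be an integer and suppose that $\rho_F(a)\ge2q-1$. Then there is a set $X$ of $q$ out-neighbours of $a$, disjoint from $F$, such that $\rho_{F\cup X}(b)\ge\rho_F(a)-2q$ for every $b\in X$.
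\end{lemma}

\begin{proof}
By \eqref{eq:median}, the number of out-neighbours of $a$ in $(a,m]\setminus F$ is at least $\rho_F(a)/2\ge q-\frac12$, and hence at least $q$. Let $X$ consist of the first $q$ of them. If $b\in X$, then $F\cup X$ contains all out-neighbours of $a$ in $(a,b]$, so by \eqref{eq:median} it contains at least half of $(a,b]$. Therefore $\rho_{F\cup X}(b)\ge\rho_{F\cup X}(a)=\rho_F(a)-2q$.
\end{proof}

\section{Extending rooted forests}\label{sec:forests}

The next lemma is a version of El Sahili's argument~\cite{ElSahili} in which a prescribed set of vertices is avoided. Its last assertion goes back to~\cite{HavetThomasse}.

\begin{lemma}\label{lem:forest}
Let $T$ be a tournament with a median order, let $F\subseteq V(T)$, and let $B$ be a rooted forest whose roots are sources. Suppose that the roots are mapped to distinct vertices of $F$, each of which satisfies
\[
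 \rho_F(a)\ge2e(B)+2d(B)-1 .
\]
Then this map extends to an embedding of $B$ in $T$ that sends all other vertices outside $F$.

In particular, every in-arborescence with $j$ arcs is $(2j+1)$-unavoidable.
\end{lemma}

\begin{proof}
The first assertion for forests with $j$ arcs implies the second for the same $j$. Indeed, if $T$ has $2j+1$ vertices and $F=\{1\}$, then $\rho_F(1)=2j$. So $T$ contains every out-arborescence with $j$ arcs, and directional duality applies.

We prove the first assertion, for all $T$ and $F$, by induction on $e(B)$. It is trivial if $e(B)=0$. Otherwise some root $r$ has an out-neighbour $x$. Let $C$ be the in-arborescence formed by all directed paths of $B-r$ that end at $x$, possibly just the vertex $x$, and put $j=e(C)$. The arcs of $C$ are downward in $B$, so $j\le d(B)$, and clearly $j+1\le e(B)$. Hence $q=2j+1$ is at most $e(B)+d(B)$, and Lemma~\ref{lem:greedy} gives a set $X$ of $q$ out-neighbours of the image of $r$, disjoint from $F$. Since $j<e(B)$, by induction $T[X]$ contains a copy of $C$. Fix one; it also realises the arc $rx$.

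Form $B'$ from $B$ by deleting $rx$ and the arcs of $C$, and declaring the vertices of $C$ to be additional roots. Each component of $B'$ has exactly one root, and all roots are sources because every arc of $B$ entering a vertex of $C$ has been deleted. We have deleted $j+1$ arcs, of which $j$ are downward, and the other arcs keep their type. Thus
\[
 e(B')+d(B')=e(B)+d(B)-q.
\]
Every root of $B'$ is mapped to a vertex $a\in F\cup X$ with
\[
 \rho_{F\cup X}(a)\ge2e(B)+2d(B)-1-2q=2e(B')+2d(B')-1.
\]
For the old roots this holds because $|X|=q$, and for the new ones by Lemma~\ref{lem:greedy}. The induction hypothesis, applied to $B'$ and $F\cup X$, completes the embedding.
\end{proof}

The lemma asks for room $2e(B)+2d(B)-1$, but the embedding it produces occupies only $e(B)$ new vertices. It therefore decreases each room by at most $2e(B)$, and the rest can be used again.

\section{The global bound}\label{sec:global}

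\begin{proof}[Proof of Theorem~\ref{thm:main}]
Root $A$ at a centroid~\cite{Jordan}, that is, at a vertex $c$ such that each component of $A-c$ has at most $n/2$ vertices. (Any vertex minimising the sum of the distances to the other vertices in the underlying tree has this property.) By directional duality we may assume that $d(A)\le(n-1)/2$. It then suffices to embed $A$ in an arbitrary tournament $T$ of order
\[
 m=2n-2+d(A).
\]
Fix a median order of $T$.

Let $C$ be the in-arborescence formed by all directed paths of $A$ that end at $c$, and put $j=e(C)\le d(A)$. Each component of $A-V(C)$ is joined to $C$ by a single arc, and this arc leaves $C$. Call the component together with this arc a \emph{branch}, and root it at its vertex in $C$, which is a source of the branch. Let $B_1,\ldots,B_t$ be the branches, put $e_i=e(B_i)$ and $d_i=d(B_i)$, and number them so that $d_1$ is the largest of the $d_i$. Set
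\[
 e=\sum_i e_i=n-1-j,\qquad d=\sum_i d_i=d(A)-j,
\]
so that $m=2e+d+3j$. We claim that
\begin{equation}\label{eq:branches}
 2d_i\le d+2\sum_{k>i}e_k\qquad(1\le i\le t).
\end{equation}
For $i\ge2$ we have $2d_i\le d_1+d_i\le d$. For $i=1$, note that $B_1$ without its root is a connected subgraph of $A-c$ on $e_1$ vertices, so $e_1\le n/2$. Hence $j+d_1+e_1\le d(A)+n/2<n$, which gives $d_1\le n-1-j-e_1=\sum_{k>1}e_k$. This proves \eqref{eq:branches}.

Since $2j+1\le n\le m$, Lemma~\ref{lem:forest} gives a copy of $C$ on the first $2j+1$ vertices of $T$. Let $F$ be its vertex set. If $a\in F$ and $y=|F\cap(a,m]|$, then $y\le j$ and $a+y\le2j+1$. Consequently,
\begin{equation}\label{eq:start}
 \rho_F(a)=m-(a+y)-y\ge m-3j-1=2e+d-1.
\end{equation}

Now embed $B_1,\ldots,B_t$ in this order. When we reach $B_i$, let $F_i$ be the image of the part of $A$ embedded so far. It consists of $F$ and $\sum_{k<i}e_k$ further vertices. The root of $B_i$ is mapped to some $a\in F$, and \eqref{eq:start} and \eqref{eq:branches} give
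\[
 \rho_{F_i}(a)\ge2e+d-1-2\sum_{k<i}e_k
 =2e_i+d+2\sum_{k>i}e_k-1
 \ge2e_i+2d_i-1.
\]
By Lemma~\ref{lem:forest}, the remaining vertices of $B_i$ can be embedded outside $F_i$. After the last branch we have a copy of $A$ in $T$.
\end{proof}

\section{Concluding remarks}

The proof gives $\unv(A)\le2n-2+\min\{d^-,d^+\}$, where $d^-$ and $d^+$ count the arcs directed towards and away from a centroid. It thus comes close to Sumner's bound whenever one of the two directions is rare. It does not recover the leaf-dependent estimates of~\cite{DrossHavet,AiLian}, which remain stronger for some trees with few leaves or with very many leaves.

Lowering the coefficient $5/2$ by this method would require a saving when $d^-$ and $d^+$ are nearly equal. The count is wasteful in two places: \eqref{eq:start} allows the copy of $C$ to be packed at the end of its interval, and Lemma~\ref{lem:forest} never reuses a reserved vertex within a branch.

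\end{document}
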